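# Exact minimum times for creating, deforming and detaching surface code defects

Claude

*Autonomous unpublished manuscript*

## Abstract

Defects of the surface code can be manipulated by one control that interpolates between two stabiliser Hamiltonians. Numerical optimisation has produced pulses much faster than adiabatic ramps, but the shortest possible durations were unknown. We determine them in closed form, with zero error and in all syndrome sectors simultaneously. For the twelve-spin detachment operation we also obtain the optimal gate fidelity at every duration. In units of the inverse gap, detachment takes $\pi\sqrt5/4\approx1.76$. Reproducing an adiabatic ramp of duration 1000, including all its phases, takes $1.92\pm0.02$, compared with the reported numerical value $3.075$. Bounding the control amplitude by $\Lambda$ adds a time of order exactly $1/\Lambda$ to the first of these limits. We also show that one check of any stabiliser code can be switched off exactly, in every sector, in a time below $2.75$, however many anticommuting terms replace it.

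## Introduction

A topological quantum memory stores information in a degenerate ground space that local perturbations cannot resolve [1]. In the surface code this degeneracy comes from boundaries and holes [2], and computation proceeds by opening, enlarging and moving the holes.

These operations were formulated as adiabatic interpolations between stabiliser Hamiltonians [3–5], which makes them slow. Counterdiabatic methods accelerate related processes at the price of additional interactions [6,7]. Raii, Dey, Mintert and Burgarth [8] showed numerically that reshaping the interpolation is enough, and reduced durations from about $10^3$ inverse gaps to between one and ten. Their times are the shortest we know of for this model. They come with no lower bound and no guarantee that the error can be made zero.

For a single two-level system, time-optimal control is well understood [9,10]. There are also solutions for pairs of spins under a common field [11–13], and the slowest two-level mode has been used to estimate the speed limit of an Ising chain [14]. For larger systems, treating a strong control as instantaneous [15] leads to general upper and lower bounds on control times [16,17].

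The difficulty in code deformation is that one pulse must act correctly in many syndrome sectors, each with its own optimal pulse. We show that for the surface code this requirement costs no time beyond that of the slowest sector. The control frequencies of the sectors are rationally independent square roots, so strong pulses address the sectors separately. Dense tori of this kind were used by Agrachev and Chambrion [16]. Here they determine the reachable set at each time, up to its boundary.

Section I recalls the code, and Section II reduces its deformations to two-level systems. Section III finds the minimum times. Section IV treats detachment as a gate and considers bounded amplitudes. Section V covers checks of arbitrary weight, where the frequencies can be resonant. All decimals in our results are evaluations of the stated formulas.

## I. The surface code

Spins occupy the edges of a square lattice. Each vertex $w$ carries the product $A_w$ of Pauli $X$ operators on its edges, and each plaquette $p$ carries the product $B_p$ of Pauli $Z$ operators on its boundary. These checks commute, and the Hamiltonian is

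$$H_0=-\frac{\Delta}{2}\Big(\sum_w A_w+\sum_p B_p\Big).$$

A defect is a region in which checks have been switched off. We set $\Delta=\hbar=1$ and abbreviate $X_1X_2X_3$ as $X_{1,2,3}$. As in [8], we omit the checks that an operation leaves untouched.

## II. Deformation Hamiltonians and syndrome sectors

### A. The four operations

A deformation is specified by $H_i=-\frac12\sum_\mu P_\mu$ and $H_f=-\frac12\sum_\nu Q_\nu$, each a sum of independent commuting Pauli operators. The four pairs written out in [8], following [4], have these terms.

| Operation | Terms $P_\mu$ | Terms $Q_\nu$ |
|---|---|---|
| Creation | $Z_{2,4,5,7}$, $Z_{3,5,6,8}$, $X_{1,2,3,5}$, $X_{5,7,8,9}$ | $X_5$, $X_{1,2,3}$, $X_{7,8,9}$ |
| Growth | $Z_{3,5,6,7}$, $X_{2,3,5}$, $X_{1,3,4,6}$ | $X_3$, $X_{2,5}$, $X_{1,4,6}$ |
| Injection | $Z_{1,2,3}$, $Z_{7,8,9}$ | $X_{2,4,5,7}$, $X_{3,5,6,8}$ |
| Detachment | $Z_{4,6,7,9}$, $X_{4,9}$, $X_{1,3,4,6}$, $X_{2,4,5,7}$, $X_{6,8,9,11}$, $X_{7,9,10,12}$ | $X_4$, $X_9$, $X_{1,3,6}$, $X_{2,5,7}$, $X_{6,8,11}$, $X_{7,10,12}$ |

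Growth and injection are called "Deformation 1" and "State injection pt. 2" in [8]. The Hamiltonians of the remaining variants are not printed there, so we make no comparison with them.

The controlled Hamiltonian is

$$H(t)=H_i+f(t)\,(H_f-H_i). \tag{1}$$

This is the general definition in Section III of [8]. Section IV of that paper writes $H_i+fH_f$ at one point. We use (1) throughout, so that a ramp from $f=0$ to $f=1$ ends at $H_f$.

### B. Reduction to two-level systems

Call a deformation *elementary* if the terms can be numbered so that $P_\mu$ and $Q_\nu$ anticommute exactly when $\mu\le K$ and $\nu\le M$, for some $K,M\ge1$. The four operations above are elementary, with $(K,M)=(2,3),(1,3),(2,2),(1,6)$ respectively. The following reduction combines the encoded qubits of [3,4] with the conserved sectors of [8].

The operators

$$P_1P_\mu\ (\mu\le K),\qquad P_\mu\ (\mu>K),\qquad Q_1Q_\nu\ (\nu\le M),\qquad Q_\nu\ (\nu>M)$$

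commute with every term, and hence with one another. We call their joint eigenspaces *sectors*.

Since $P_1$ and $Q_1$ anticommute, each sector factorises into a qubit, on which they act as $\sigma_z$ and $\sigma_x$, and a factor on which no term acts. The logical information carried through the deformation lies in the second factor. In a sector,

$$H(t)=-\tfrac12\big[(1-f)(E+k\sigma_z)+f(E'+m\sigma_x)\big], \tag{2}$$

where $E,E'$ are integers, $k$ is the eigenvalue of $\sum_{\mu\le K}P_1P_\mu$, and $m$ is that of $\sum_{\nu\le M}Q_1Q_\nu$.

We absorb signs into $\sigma_z$ and $\sigma_x$, so that $k,m\ge0$. If $km=0$, then $H_i$ and $H_f$ commute in the sector and every pulse preserves their common eigenstates. Otherwise we call $(k,m)$ the *type* of the sector. Adiabatic dragging then takes the Bloch vector $\hat{\mathbf z}$ to $\hat{\mathbf x}$.

The *code sector*, assumed non-empty, is the one in which all the conserved operators equal $+1$. It has type $(K,M)$. It is the only sector in which a ground state of $H_i$ can evolve into a ground state of $H_f$.

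## III. Time-optimal control

### A. The control problems

A pulse is any real integrable function $f$ on $[0,T]$. We consider three tasks, each with zero error.

* The **code task** is to take $\hat{\mathbf z}$ to $\hat{\mathbf x}$ in the code sector. This is the state transfer of [8].
* The **all-sector task** is to do so for every type, so that the operation is correct for any initial syndrome.
* The **gate task** is to reproduce a given unitary on the whole Hilbert space, up to a global phase.

The minimum times $T_{\rm code}$, $T_{\rm all}$ and $T_{\rm gate}$ are defined as infima over successful pulses.

For a type $(k,m)$ put

$$\omega=\sqrt{k^2+m^2},\qquad v=\frac{km}{\omega},\qquad \mathbf n=\frac{(m,0,-k)}{\omega},\qquad \mathbf e=\frac{(k,0,m)}{\omega}.$$

Apart from the scalar terms in (2), the propagator and the Bloch vector obey

$$\dot U=\tfrac i2(\mathbf h\cdot\boldsymbol\sigma)U,\qquad \dot{\mathbf r}=\mathbf r\times\mathbf h,\qquad \mathbf h=v\,\mathbf e+u\,\mathbf n,\qquad u=\omega f-\frac{k^2}{\omega}. \tag{3}$$

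Let $\theta$ be the polar angle of $\mathbf r$ from $\mathbf n$, and let $\chi$ be its azimuth, measured from $\mathbf e$ towards $\hat{\mathbf y}$. Away from the poles,

$$\dot\theta=-v\sin\chi,\qquad \dot\chi=u-v\cot\theta\cos\chi. \tag{4}$$

Passing to the rotating frame that removes $u\,\mathbf n$ leaves $\theta$ unchanged, and in that frame $\mathbf r$ moves at speed at most $v$. Every pulse therefore satisfies

$$|\theta(T)-\theta(0)|\le vT. \tag{5}$$

Both $\hat{\mathbf z}$ and $\hat{\mathbf x}$ have $\chi=0$, and $\theta(\hat{\mathbf z})-\theta(\hat{\mathbf x})=\pi/2$. A type thus needs at least the time

$$T_{k,m}=\frac{\pi}{2v}=\frac\pi2\sqrt{\frac1{k^2}+\frac1{m^2}}. \tag{6}$$

### B. Explicit pulses in the code sector

For one type, (6) is Hegerfeldt's minimum time, and the pulse below adapts his three-step protocol [9].

**Proposition 1.** *Let $a\ge0$, $\Omega_1^2=(1+a)^2m^2+a^2k^2$ and $\Omega_3^2=a^2m^2+(1+a)^2k^2$. Apply $f=1+a$, then $f=k^2/\omega^2$, then $f=-a$, for the times*

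$$t_1=\frac1{\Omega_1}\arccos\frac{ak^2}{\Omega_1^2+ak^2},$$

$$t_2=\frac1v\Big[\arcsin\frac{ak\omega}{m^2+a\omega^2}+\arcsin\frac{am\omega}{k^2+a\omega^2}\Big],$$

$$t_3=\frac1{\Omega_3}\arccos\frac{am^2}{\Omega_3^2+am^2}.$$

*This takes $\hat{\mathbf z}$ exactly to $\hat{\mathbf x}$. Consequently $T_{\rm code}=T_{K,M}$.*

*Proof.* During the first step $\mathbf r\cdot\mathbf h=-ak$, and

$$\mathbf r\cdot\mathbf e=-\frac{akv}{\Omega_1^2}+\Big(\frac vk+\frac{akv}{\Omega_1^2}\Big)\cos\Omega_1t.$$

This vanishes at $t_1$, where $r_y>0$ and $\mathbf r\cdot\mathbf n=-ak\omega/(m^2+a\omega^2)$. Running the third step backwards from $\hat{\mathbf x}$ similarly gives $\mathbf r\cdot\mathbf e=0$, $r_y>0$ and $\mathbf r\cdot\mathbf n=am\omega/(k^2+a\omega^2)$.

The middle step has $\mathbf h=v\mathbf e$ and joins these two points in time $t_2$. As $a\to\infty$, we have $t_1,t_3\to0$ and $t_2\to\pi/(2v)$. ∎

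With $a=2$, so that $-2\le f\le3$, these pulses already beat the state-transfer times of [8]. Table I also lists the all-sector times derived next.

| Operation | Ref. [8] | Three steps, $a=2$ | $T_{\rm code}$ | $T_{\rm all}$ |
|---|---|---|---|---|
| Creation | 1.15 | 1.05 | $\pi\sqrt{13}/12\approx0.944$ | $\pi\sqrt5/4\approx1.756$ |
| Growth | 2.0 | 1.78 | $\pi\sqrt{10}/6\approx1.656$ | $\pi/\sqrt2\approx2.221$ |
| Injection | 1.3 | 1.25 | $\pi\sqrt2/4\approx1.111$ | $\pi\sqrt2/4\approx1.111$ |
| Detachment | 3.075 | 1.66 | $\pi\sqrt{37}/12\approx1.592$ | $\pi\sqrt5/4\approx1.756$ |

*Table I. Durations in units of $\Delta^{-1}$. The first three values from [8] concern the code task. The fourth concerns the gate task, which is treated in Section IV.*

Such times require pulses that leave the interval $[0,1]$. The angle of $\mathbf r$ from $\hat{\mathbf z}$ changes at rate at most $m|f|$, and its angle from $\hat{\mathbf x}$ at rate at most $k|1-f|$. Hence $0\le f\le1$ forces $T\ge\frac\pi2(1/k+1/m)$. This exceeds the state-transfer times of [8] as well as ours.

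### C. All sectors with one pulse

Call a list of types *non-resonant* if the square-free parts of the integers $k^2+m^2$ are distinct and different from 1. Then $1,\omega_1,\dots,\omega_J$ are linearly independent over the rationals [18]. Each of the four operations has this property.

| Operation | Types | $k^2+m^2$ |
|---|---|---|
| Creation | $(2,1),(2,3)$ | $5,13$ |
| Growth | $(1,1),(1,3)$ | $2,10$ |
| Injection | $(2,2)$ | $8$ |
| Detachment | $(1,2),(1,4),(1,6)$ | $5,17,37$ |

Define the *tilt* $\Theta(U)\in[0,\pi]$ of $U\in SU(2)$ as the angle between $\mathbf n$ and its image under $U$. It satisfies $\Theta(U^{-1})=\Theta(U)$ and $\Theta(UV)\le\Theta(U)+\Theta(V)$. Since $\mathbf n\perp\hat{\mathbf y}$, the Euler decomposition reads

$$U=e^{i\beta\,\mathbf n\cdot\boldsymbol\sigma/2}\;e^{i\Theta(U)\sigma_y/2}\;e^{i\beta'\mathbf n\cdot\boldsymbol\sigma/2}. \tag{7}$$

To keep track of phases between sectors, put $\alpha=\int_0^T(1-f)\,dt$. The *endpoint* of a pulse is

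$$(\alpha,U_1,\dots,U_J)\in G=(\mathbb R/4\pi\mathbb Z)\times SU(2)^J.$$

By (2), the endpoint and $T$ determine the full propagator.

**Theorem 1.** *Consider $J$ non-resonant types, a time $T>0$ and a target $g=(\alpha,V_1,\dots,V_J)\in G$.*

*(a) If $\Theta(V_j)>v_jT$ for some $j$, no pulse of duration $T$ has endpoint $g$.*

*(b) If $\Theta(V_j)<v_jT$ for every $j$, then $g$ is exactly the endpoint of a pulse of duration $T$ with finitely many constant steps.*

*Proof.* Part (a) is (5) applied to $\mathbf r(0)=\mathbf n_j$. For (b) we combine density with an open set of reachable points, as in [19], while keeping the duration fixed.

Write the dynamics on $G$ as $\dot g=(D+fC)g$. Fix any $f_0$ and put $L=D+f_0C$. An *ideal pulse* is a finite product of *holds* $e^{tL}$, with $t>0$, and instantaneous *kicks* $e^{\varphi C}$. Its duration is the sum of its hold times. A kick advances the azimuth of type $j$ by $\omega_j\varphi$.

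*Step 1: density.* By Kronecker's theorem [20], the kicks are dense in the torus $\mathcal T$ consisting of arbitrary $\alpha$ and independent rotations about the axes $\mathbf n_j$. The closure of the ideal pulses of duration $T$ therefore contains every product of $N$ holds of length $T/N$ interspersed with elements of $\mathcal T$.

One such hold has tilt $\delta_j=v_jT/N+O(N^{-2})$ on type $j$. By (7), suitable elements of $\mathcal T$ on its two sides turn it into $e^{\pm i\delta_j\sigma_y/2}$, with the sign chosen independently for each $j$. The product of the holds can thus be made $e^{il_j\delta_j\sigma_y/2}$, for any $l_j\in\{-N,-N+2,\dots,N\}$.

Let $N\to\infty$ and use (7) again. The closure contains every element of $G$ whose tilts are at most $v_jT$.

*Step 2: an open set of short pulses.* Put $L_\varphi=e^{\varphi C}Le^{-\varphi C}$. The difference $L_\varphi-L$ has no $\alpha$ component, and its $j$th component is

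$$\tfrac i2v_j\big[(\cos\omega_j\varphi-1)\,\mathbf e_j+\sin(\omega_j\varphi)\,\hat{\mathbf y}\big]\cdot\boldsymbol\sigma.$$

The $\omega_j$ are distinct, so these differences span the direct sum $\mathcal P$ of the planes perpendicular to the $\mathbf n_j$. Choose $\varphi_1,\dots,\varphi_{2J}$ giving a basis, and define

$$W(\varphi,s,t)=e^{\varphi C}\Big(\prod_l e^{s_lL_{\varphi_l}}\Big)\,e^{(\tau-\sum s_l-\sum t_l)L}\,\Big(\prod_l e^{t_lL_{\varphi_l}}\Big).$$

At the origin, the image of $dW\,W^{-1}$ is $\mathbb RC+\mathcal P+e^{\tau L}\mathcal Pe^{-\tau L}$. For small $\tau>0$, the hold $e^{\tau L}$ moves each $\mathbf n_j$ off its line. The two planes in each $\mathfrak{su}(2)$ then differ and span it, while $C$ supplies the $\alpha$ direction.

Hence $dW$ is surjective near the origin. In particular, it is surjective on an open set of parameters for which all hold times are positive. The image $\mathcal O$ of this set is open in $G$ and consists of ideal pulses of duration $\tau$. Their tilts are at most $v_j\tau$.

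*Step 3: exactness.* Take $\tau$ so small that $\Theta(V_j)+2v_j\tau<v_jT$ for all $j$. The open set $\mathcal O^{-1}g$ has tilts below $v_j(T-\tau)$. By Step 1 it contains an ideal pulse $g'$ of duration $T-\tau$. Thus $g=Wg'$ is an ideal pulse of duration $T$, and its derivative with respect to $(\varphi,s,t)$ is surjective.

*Step 4: removal of the kicks.* Replace each kick of area $\varphi'$ by the value $f=\varphi'/\varepsilon$ for a time $\varepsilon$. Its propagator becomes $e^{\varphi'C+\varepsilon D}$. Subtract the added time from the central hold of $W$.

The endpoint is now a smooth function of $(\varepsilon,\varphi,s,t)$, including at $\varepsilon=0$. By the implicit function theorem, for small $\varepsilon>0$ an $O(\varepsilon)$ change of $(\varphi,s,t)$ restores the endpoint $g$ exactly. ∎

**Corollary 1.** *For non-resonant types,*

$$T_{\rm all}=\frac\pi2\max_{(k,m)}\sqrt{\frac1{k^2}+\frac1{m^2}}. \tag{8}$$

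*Every longer duration admits an exact piecewise constant pulse.*

*Proof.* The lower bound is (6). The rotation $e^{-i\pi\sigma_y/4}$ takes $\hat{\mathbf z}$ to $\hat{\mathbf x}$ and has tilt $\pi/2$ for every type, so Theorem 1(b) applies. ∎

This gives the last column of Table I. The corollary also applies to different operations, in separate regions, that share a control line. The four code sectors have $k^2+m^2=13,10,8,37$, which is a non-resonant list. One common pulse therefore performs any number of these operations at once on the encoded states, in any time above $\pi\sqrt{10}/6$.

## IV. Detachment as a gate problem

### A. Optimal fidelity and minimum time

For detachment, [8] maximises $\mathcal F=2^{-12}|\mathrm{Tr}\,V^\dagger U|$, where $V$ is an adiabatic propagator. Theorem 1 solves this problem at every duration.

**Theorem 2.** *Let $V$ be the detachment propagator of any pulse of any duration. Let $\Theta_m$ be its tilt on type $(1,m)$, and let $v_m=m/\sqrt{1+m^2}$. Then*

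$$T_{\rm gate}=\max_{m=2,4,6}\frac{\Theta_m}{v_m}, \tag{9}$$

*and $V$ is reached exactly at every $T>T_{\rm gate}$. For every $T>0$,*

$$\sup_f\mathcal F=\frac{10+15c_2+6c_4+c_6}{32},\qquad c_m=\cos\frac{\max(0,\Theta_m-v_mT)}2. \tag{10}$$

*Proof.* There are 32 sectors of equal dimension, labelled by the five signs $Q_1Q_\nu$. All have $k=1$ and $E'=0$. The values $m=0,2,4,6$ occur in $10,15,6,1$ sectors respectively.

The scalar phases $e^{iE\alpha/2}$ and the blocks with $m=0$ depend only on $\alpha$. The endpoint therefore determines the propagator without reference to $T$. Tilts are unaffected by a global phase, so Theorem 1 gives (9) and exact reachability.

By (7), $\frac12|\mathrm{Tr}\,V_m^\dagger U_m|\le\cos[\Theta(V_m^\dagger U_m)/2]$. Also $\Theta(V_m^\dagger U_m)\ge\Theta_m-v_mT$. The triangle inequality gives the upper bound in (10).

For the converse, keep the phase $\alpha$ and the outer Euler angles of $V$, and replace each tilt by $\min(\Theta_m,v_mT)$. This endpoint is a limit of reachable ones. Its normalised block overlaps with $V$ are exactly $1$ for $m=0$ and $c_m$ otherwise. ∎

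The duration of the ramp defining the target is not stated in [8], although $1000$ is quoted as the adiabatic timescale. The next result covers every duration.

**Corollary 2.** *For the ramp $f=t/T_a$, the minimum time $T_{\rm gate}$ differs by at most $18/T_a$ from*

$$\max_{m=2,4,6}\frac1{v_m}\arccos\Big[-\frac{m(1-\cos T_aI_m)}{1+m^2}\Big], \tag{11}$$

*where*

$$I_m=\frac{m^3+1}{2(1+m^2)}+\frac{m^2\big(\operatorname{arsinh}m+\operatorname{arsinh}m^{-1}\big)}{2(1+m^2)^{3/2}}.$$

*Proof.* Write $\mathbf h=\rho(\sin\vartheta,0,\cos\vartheta)$. Then $\rho\ge v_m$, $\dot\vartheta=m/(T_a\rho^2)$, and direct integration gives $\int\rho\,dt=T_aI_m$.

In the frame following $\mathbf h$, the field acquires a transverse component $\dot\vartheta$. It is tilted by an angle $\delta$ with $\tan\delta=\dot\vartheta/\rho\le\delta_0$, where $\delta_0=m/(T_av_m^3)$. In a second frame that follows this tilted field, the field has longitudinal component $\rho\sec\delta$ and transverse component $\dot\delta$.

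The Bloch rotation therefore differs from $R_y(\pi/2)R_z(-T_aI_m)$ by a rotation of angle at most

$$\delta(0)+\delta(T_a)+\int|\dot\delta|\,dt+\int\dot\vartheta\tan\frac\delta2\,dt\le\Big(2+\frac\pi4\Big)\delta_0.$$

Here we used that $\rho$ is convex, so $\delta$ rises once and falls once.

The cosine of the tilt of $R_y(\pi/2)R_z(-T_aI_m)$ is the bracket in (11). Finally, $(2+\pi/4)\,m/v_m^4<18$ for $m=2,4,6$. ∎

Whatever the phases, (11) is at most $\frac{\sqrt5}2\arccos(-\frac45)<2.793$. Thus $T_{\rm gate}<2.98$ for every $T_a\ge100$, which is below the value $3.075$ at which [8] reaches infidelity $10^{-7}$.

For $T_a=1000$, the three phases $T_aI_m$ are approximately $1244.327$, $2179.088$ and $3144.988$. The three entries of (11) are then $1.771$, $1.769$ and $1.922$, so

$$1.90<T_{\rm gate}<1.94.$$

### B. Bounded amplitudes

The times above allow unrestricted amplitudes. Let $T_{\rm all}(\Lambda)$ be the minimum time under the constraint $|f|\le\Lambda$.

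**Theorem 3.** *Suppose the types are non-resonant and one of them is strictly slowest, as holds for all four operations. There are constants $b,b'>0$ such that, for all sufficiently large $\Lambda$,*

$$b/\Lambda\le T_{\rm all}(\Lambda)-T_{\rm all}\le b'/\Lambda.$$

*Proof.* Let type 1, with parameters $k,m,\omega$, be the slowest.

*Lower bound.* Its field satisfies $|\mathbf h|\le k+\omega\Lambda$. Up to the time $t_0=m/[3\omega(k+\omega\Lambda)]$, the Bloch vector stays within $m/(3\omega)$ of $\hat{\mathbf z}$. During this time $|r_y|\le m/(3\omega)$ and $\sin\theta\ge2m/(3\omega)$, so $|\sin\chi|\le1/2$. Equation (4) gives $T\ge T_{\rm all}+t_0/2$.

*Upper bound.* Take $f_0=k^2/\omega^2$ and $\varphi_0=\pi/(2\omega)$. By (4), type 1 is transferred by a kick $\varphi_0$, a hold of length $T_{\rm all}$ and a kick $-\varphi_0$. Kicks with areas in $\Gamma=(2\pi/\omega)\mathbb Z$ can be inserted in the hold without affecting its Bloch vector.

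By Kronecker's theorem, these kicks are dense in the torus of the other types. Steps 1–3 of Theorem 1 therefore apply on $SU(2)^{J-1}$ with kicks restricted to $\Gamma$. In Step 2, density lets us choose the $\varphi_l$ in $\Gamma$, and we fix $\varphi=0$ because $\alpha$ is not needed.

Between the two outer kicks, each other type must undergo a conjugate of $e^{-i\pi\sigma_y/4}$ by a rotation about $\mathbf n_j$. Its tilt is $\pi/2<v_jT_{\rm all}$. We obtain an exact ideal pulse of duration $T_{\rm all}$.

The parameters $(s,t)$ move the final Bloch vectors of types $2,\dots,J$ in all directions and leave that of type 1 fixed. The total hold time and the last kick move $\theta$ and $\chi$ of type 1 independently. The derivative of the tuple of final Bloch vectors is therefore surjective.

Now broaden each kick to length $\varepsilon$ and apply the implicit function theorem. This yields an exact pulse of amplitude $O(1/\varepsilon)$ and duration $T_{\rm all}+O(\varepsilon)$. ∎

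Detachment also has a closed-form all-sector solution that only switches between $H_i$ and $H_f$, in the manner of a composite pulse [21].

**Proposition 2.** *Let $\kappa=(2+\sqrt2-\sqrt6)/2$ and*

$$\tau_1=\arccos(-\kappa),\qquad \tau_2=\operatorname{arccot}(\sin\tau_1),\qquad \tau_3=\pi/2-\tau_1+\tau_2.$$

*The values $f=1,0,1,0,1,0$, applied for the times $\pi/8,\tau_1,\pi/4,\tau_2,\pi/4,\tau_3$, solve the all-sector detachment task exactly. The duration is $9\pi/8+2\tau_2\approx5.24$.*

*Proof.* The three times $\tau_1,\tau_2,\tau_3$ are approximately $2.074$, $0.851$ and $0.348$, so all are positive. Put $S=\sin\tau_1$ and $\lambda=\sqrt{2-\kappa^2}$. Then $\sin\tau_2=1/\lambda$, $\cos\tau_2=S/\lambda$ and $\sqrt2(1+\kappa-\kappa^2)=\lambda^2$.

For $m=2$, the first five steps take $\sqrt2\,\mathbf r$ successively to

$$(0,1,1),\quad(S,-\kappa,1),\quad(S,1,\kappa),\quad(\lambda,0,\kappa),\quad(\lambda,\kappa,0).$$

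For $m=6$, the first step gives the mirror image under $z\to-z$. The later $x$ rotations have angle $3\pi/2\equiv-\pi/2$, so the mirror relation persists and the fifth point is the same.

For $m=4$, the vector lies on the equator after each step. Its angle from $\hat{\mathbf y}$ towards $\hat{\mathbf x}$ takes the values $0$, $\tau_1$, $\pi-\tau_1$, $\pi-\tau_1+\tau_2$ and $\tau_1-\tau_2$. The last has sine $(1+\kappa-\kappa^2)/\lambda=\lambda/\sqrt2$ and positive cosine $S(1-\kappa)/\lambda$.

All three vectors therefore coincide after five steps, and the sixth step rotates them to $\hat{\mathbf x}$. ∎

## V. Checks of arbitrary weight

On other lattices, or in other codes, one check may be replaced by many terms. This is the case $K=1$ with arbitrary $M$. The types are $(1,m)$ with $1\le m\le M$ and $m\equiv M \pmod 2$. They can be resonant, as $\sqrt{1+7^2}=5\sqrt{1+1^2}$ shows.

Let $T_*$ be the right-hand side of (8). It equals $\pi/\sqrt2$ for odd $M$ and $\pi\sqrt5/4$ for even $M$.

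**Theorem 4.** *For every elementary deformation with $K=1$,*

$$T_*\le T_{\rm all}\le(\sqrt5-1)\,T_*<2.75.$$

*The first inequality is an equality for $M\le6$ and is strict for every odd $M\ge7$.*

*Proof.* The lower bound is (6). For $M\le6$ the types are non-resonant, and Corollary 1 gives equality.

*Resonant frequencies are sparse.* Group the types into classes according to the square-free part $q$ of $1+m^2$. Take $m<m'$ in one class. Then $p=\omega\omega'-mm'$ is an integer greater than 1, and $p^2-1=(m'\omega-m\omega')^2$ is $q$ times a square.

The value $p=2$ would give $q=3$, but 3 never divides $1+m^2$. Hence $p\ge3$, and

$$\omega'=p\,\omega+m\sqrt{p^2-1}\ge3\omega+\sqrt8\,m\ge5\omega. \tag{12}$$

*Independent fields at reduced strength.* Put $c=\cos(\pi/5)=1/(\sqrt5-1)$. The Fejér polynomial

$$\Pi(x)=\frac25\Big|\sum_{l=1}^4\sin\frac{l\pi}5\,e^{ilx}\Big|^2$$

is non-negative. It has degree 3, mean 1 and first Fourier coefficient $c$.

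Write the frequencies of one class as $N_l\sqrt q$, in increasing order. For arbitrary phases $\gamma_l$, form the Riesz product [22] $\prod_l\Pi(N_lx-\gamma_l)$.

For integers $|d_l|\le3$, the equations $\sum d_lN_l=0$ and $\sum d_lN_l=N_j$ have only their trivial solutions. Otherwise, at the largest index $l$ where the two sides differ, (12) would give

$$N_l\le3\sum_{i<l}N_i+N_{l-1}\le\Big(\frac34+\frac15\Big)N_l,$$

with $N_0=0$, which is impossible. The product is therefore a probability density on the circle under which $e^{iN_jx}$ has mean $c\,e^{i\gamma_j}$.

Different classes are independent by Kronecker's theorem. The closed convex hull of $\{(e^{i\omega_j\varphi})_j:\varphi\in\mathbb R\}$ thus contains every tuple whose entries have modulus at most $c$.

By the Lie–Trotter formula, ideal pulses approximate the flow of any convex combination of the $L_\varphi$, with the same duration. In the limit, each type has its own freely directed field perpendicular to $\mathbf n_j$, of strength up to $cv_j$. The constant field along $\mathbf n_j$ is removed by a rotating frame.

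*Steering.* Move the lowest member of each class along its meridian through the angle $\pi/2$, which takes at most $T_*/c$. A final kick sets the azimuths of these members, independently for each class and to any accuracy.

Send every other member to the pole $\mathbf n$, and then out along whichever meridian compensates for the final kick and the rotating frame. This takes the time

$$\frac1c\Big(\frac\pi2+2\arctan\frac1m\Big)\sqrt{1+\frac1{m^2}}.$$

By (12), such a member has $m\ge7$ for odd $M$ and $m\ge12$ for even $M$. The time is then below $1.88/c$ or $1.75/c$ respectively, and so below $T_*/c$.

*Exactness.* Fix $T>T_*/c$. Step 2 of Theorem 1, with $\varphi=0$, needs only distinct frequencies. It supplies an open set $\mathcal O\subset SU(2)^J$ within $O(\tau)$ of the identity.

The set $\mathcal O^{-1}(\hat{\mathbf x},\dots,\hat{\mathbf x})$ is open and lies within $O(\tau)$ of the target. For small $\tau$, the steering just described reaches this set with an ideal pulse of duration $T-\tau$. We append the appropriate element of $\mathcal O$ and apply Step 4. This proves the upper bound.

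*Strictness.* Suppose $M\ge7$ is odd and there are exact pulses with $T\to T_*=\pi/\sqrt2$. For type $(1,1)$, equation (5) keeps $\theta$ within $o(1)$ of $[\pi/4,3\pi/4]$, and (4) gives

$$\int_0^T(1-\sin\chi)\,dt=T-T_*\to0.$$

Hence $e^{i\chi}\to i$ in $L^1$. Put $\varphi(t)=\int_0^tf$. Integrating the second equation of (4) shows that $e^{i\sqrt2\varphi(t)}\to ie^{it/\sqrt2}$ in $L^1$. This limit corresponds to a kick of area $\pi/(2\sqrt2)$ followed by the constant value $f=1/2$.

In the frame rotating with the control, type $(1,7)$ feels the pulse only through $e^{i5\sqrt2\varphi(t)}$, the fifth power of this function. Its final polar angle therefore converges to the one produced by the limiting pulse.

For that pulse, just after the kick, $\mathbf r=(7\hat{\mathbf y}-\mathbf n)/\sqrt{50}$. The hold has $\mathbf h=(7\mathbf e+24\mathbf n)/\sqrt{50}$ and rotates through the angle $5\pi/2$. It ends with

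$$\mathbf r\cdot\mathbf n=\frac1{\sqrt{50}}\Big(\frac{49}{25}-\frac{576}{625}\Big)\ne\frac7{\sqrt{50}}=\hat{\mathbf x}\cdot\mathbf n,$$

a contradiction. ∎

## VI. Conclusion

For creation, growth, injection and detachment of surface code defects, the minimum time with one control is that of the slowest syndrome sector. Every longer duration admits a pulse with zero error. For detachment, the optimal gate fidelity is given by (10) at all durations. In other codes, resonances can raise the minimum time, but when one check is switched off they raise it by less than 24%.

The pulses of Propositions 1 and 2 are explicit and have small amplitudes. The near-optimal pulses for several sectors are shown to exist, but we have not estimated their amplitudes or the constant $b'$ of Theorem 3. In particular, we do not claim to beat the numerical detachment pulse of [8] at its own amplitude. The gate time under a prescribed amplitude bound remains open, as does the exact minimum time in the resonant case.
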